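\documentclass[aps,prd,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Eu}{\mathsf{E}}

\begin{document}

\title{Dynamics of Boost-Invariant Carrollian Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single real scalar field can propagate and transport positive energy while its action is exactly Carroll invariant. The Lagrangian is of first order, with a gradient term $(\pa_i\phi)^2/\dot\phi$ that changes by a total derivative under boosts. We couple it to an arbitrary Carrollian manifold, keeping local boost invariance, and we give exact global solutions in flat space. We then prove that, at any finite order in derivatives, this is the only gradient term compatible with Carroll symmetry and an energy bounded from below.
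\end{abstract}

\maketitle

\section{Introduction}

Carroll symmetry, the $c\to0$ contraction of Poincar\'e symmetry \cite{LL,SG}, governs the geometry of null hypersurfaces and underlies the BMS group \cite{DGH,DGHZ}. Its simplest field theories, the electric and magnetic scalars \cite{HS,dB,RBV,BOSS}, have no waves. The usual explanation is that Carroll boosts force the energy flux to vanish. See \cite{Ruz} for a review.

Ciambelli \cite{Cia} observed that the electric and magnetic Lagrangians can be added on a Carrollian manifold, a possibility also considered in \cite{GS,Bag}. In flat space the sum reads
\begin{equation}\label{C}
L=g_2\big(g_0\,\dot\phi^2-\pa_i\phi\,\pa_i\phi\big),
\end{equation}
so that a single field propagates with speed $1/\sqrt{g_0}$. This action is not invariant under local Carroll boosts, and neither are its higher-derivative extensions \cite{TK}.

Ecker, Grumiller, Henneaux, and Salgado-Rebolledo (EGHS) \cite{EGHS} restored the boosts with a second scalar, building on \cite{Baig,KOP}. They recovered \eqref{C} for the fluctuations of one field when the other grows linearly in time. In the propagating regime their energy density is positive only under a bound on the gradients, and it stays frozen at each point. They also gave a two-dimensional model in which the fields of dilaton gravity compensate the boosts. For one scalar alone, Carroll Galileons \cite{Baig,KOP,Zor} combine time and space derivatives invariantly, but we will see that their energy is unbounded. Most recently, Bruce \cite{Bru} stated a no-go theorem, according to which a single minimally coupled scalar with a first-order, boost-invariant Lagrangian cannot propagate.

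Our starting point is that a symmetry only needs to preserve the Lagrangian up to a total derivative, as Galilean boosts do for the free particle \cite{LL2}. Consider, for $\dot\phi>0$ and a constant $g>0$,
\begin{equation}\label{model}
L=\frac12\dot\phi^2-\frac g2\,\frac{\pa_i\phi\,\pa_i\phi}{\dot\phi}.
\end{equation}
The boost $\pa_i\phi\to\pa_i\phi+b_i\dot\phi$ adds $-g\,b_i\pa_i\phi-\frac g2b^2\dot\phi$ to $L$, so the action is Carroll invariant. From this observation we obtain three results.

First, \eqref{model} belongs to a family of theories that can be defined on any Carrollian manifold, once one background function is specified. They are invariant under local boosts, and their nonlinear equation is hyperbolic on every configuration with $\dot\phi>0$. Second, in flat space their energy density can be positive with no restriction on the gradients, and energy flows. The action \eqref{C} describes their small fluctuations, and one of them has exact global wave solutions. Third, the family is exhaustive. Every Carroll-invariant theory of one scalar, of any finite derivative order, whose energy is bounded from below consists of an electric Lagrangian and this gradient term.

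\section{Geometric Setup}

We use the conventions of \cite{Cia}. The manifold $\cM$ has dimension $d+1$ and carries a nowhere vanishing vector $v^\mu$ and a positive semidefinite metric $h_{\mu\nu}$ of rank $d$, with $v^\mu h_{\mu\nu}=0$. We allow $h_{\mu\nu}$ to depend on time. An Ehresmann connection, or frame, is a one-form $E$ with $E_\mu v^\mu=1$. It determines $h^{\mu\nu}$ through $E_\mu h^{\mu\nu}=0$ and $h_{\mu\rho}h^{\rho\nu}=\delta_\mu^\nu-E_\mu v^\nu$. A finite local boost, with parameter $\lambda_\mu$ obeying $\lambda_\mu v^\mu=0$, acts as
\begin{equation}\label{boost}
E'_\mu=E_\mu-\lambda_\mu,\qquad
h'^{\mu\nu}=h^{\mu\nu}+v^\mu X_\lambda^\nu+X_\lambda^\mu v^\nu,\qquad
X_\lambda^\mu=\lambda^\mu+\tfrac12\lambda^2v^\mu,
\end{equation}
where $\lambda^\mu=h^{\mu\nu}\lambda_\nu$ and $\lambda^2=\lambda^\mu\lambda_\mu$. The volume form $\ve_\cM$ is the same in all frames, and so is the divergence, defined by ${\cal L}_X\ve_\cM=(\dv X)\ve_\cM$.

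We need one more background field. It is a function $\theta$, given in each frame, which transforms as
\begin{equation}\label{theta}
\theta'=\theta-\dv X_\lambda .
\end{equation}
This rule is consistent with the composition of boosts. Indeed, a second boost with parameter $\sigma_\mu$ has, in the frame $E'$, the vector $X'_\sigma=X_\sigma+(\lambda^\mu\sigma_\mu)v$, and hence $X_\lambda+X'_\sigma=X_{\lambda+\sigma}$. On any Carrollian manifold we can therefore prescribe $\theta$ freely in one frame and use \eqref{theta} to define it in all others.

On a strong Carroll structure \cite{DGHZ} no choice is needed. Such a structure includes a torsion-free connection $D$ that preserves $v^\mu$ and $h_{\mu\nu}$ and is inert under boosts. We show in Appendix \ref{AppA} that
\begin{equation}\label{thetaD}
\theta=h^{\mu\nu}D_\mu E_\nu
\end{equation}
then obeys \eqref{theta}.

Flat space has $v=\pa_t$, $h=\dd x^i\dd x^i$, and $\theta=0$ in the frame $E=\dd t$. In the frame $\dd t-\dd\alpha(x)$ we find $\theta'=-\nabla^2\alpha$. Thus $\theta$ vanishes in every inertial frame and singles out none of them. The flat triple $(v,h,\theta)$ is preserved by the whole Carroll group, and also by the supertranslations $t\to t+\alpha(x)$ with $\alpha$ harmonic.

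\section{Scalar Field}

Let $\phi$ be a real scalar, inert under local boosts, and write
\begin{equation}
n=v^\mu\pa_\mu\phi,\qquad p^2=h^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi .
\end{equation}
We work with $n>0$. The sector $n<0$ is reached by $\phi\to-\phi$. Given smooth functions $F(\phi,n)$ and $G(\phi)$, we set $g=\dd G/\dd\phi$ and define
\begin{equation}\label{action}
S[\phi]=\int_\cM\ve_\cM\,L,\qquad L=F(\phi,n)-\frac{g(\phi)}{2}\,\frac{p^2}{n}+G(\phi)\,\theta .
\end{equation}
Diffeomorphism invariance is manifest. Under a local boost, \eqref{boost} gives $p'^2=p^2+2nX_\lambda^\mu\pa_\mu\phi$, and the factor $n$ cancels the denominator. Using \eqref{theta},
\begin{equation}\label{inv}
L'-L=-X_\lambda^\mu\pa_\mu G-G\dv X_\lambda=-\dv(G X_\lambda).
\end{equation}
The action is thus invariant up to a boundary term, off shell and for finite boosts.

It follows that the Euler--Lagrange expression $\Delta=\delta S/\delta\phi$ can be computed in any frame. To evaluate it on a given configuration $\phi$, we choose the frame
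\begin{equation}
E^{(\phi)}=\frac{\dd\phi}{n}
\end{equation}
and hold it fixed during the variation. We denote the tensor $h^{\mu\nu}$ and the function $\theta$ in this frame by $h_{(\phi)}^{\mu\nu}$ and $\theta_{(\phi)}$. Since $h_{(\phi)}^{\mu\nu}\pa_\nu\phi=0$, the second term of $L$ has vanishing first variation. With subscripts on $F$ denoting partial derivatives, the equation of motion is
\begin{equation}\label{eom}
\Delta=F_\phi-\dv(F_n v)+g\,\theta_{(\phi)}=0 .
\end{equation}
To express it in an arbitrary frame we use \eqref{theta} with $\lambda=E-E^{(\phi)}$, which gives
\begin{equation}
\theta_{(\phi)}=\theta+\dv\Big(\frac{h^{\mu\nu}\pa_\nu\phi}{n}\,\pa_\mu-\frac{p^2}{2n^2}\,v\Big).
\end{equation}

Because $L$ is of first order, \eqref{eom} is quasilinear and of second order. Its principal part is fixed by the terms of $L$ quadratic in $\pa\delta\phi$. In the frame $E^{(\phi)}$ these are $\frac12F_{nn}(v^\mu\pa_\mu\delta\phi)^2-\frac{g}{2n}h_{(\phi)}^{\mu\nu}\pa_\mu\delta\phi\,\pa_\nu\delta\phi$. Hence, for $g\neq0$,
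\begin{equation}\label{metric}
\Delta=\frac gn\,\mathfrak g^{\mu\nu}\pa_\mu\pa_\nu\phi+\dots,\qquad
\mathfrak g^{\mu\nu}=-g_0\,v^\mu v^\nu+h_{(\phi)}^{\mu\nu},\qquad g_0=\frac{nF_{nn}}{g},
\end{equation}
where the dots contain at most first derivatives of $\phi$. We have obtained our first result.

\medskip\noindent
\textbf{Theorem 1.} \emph{On every background $(v,h,\theta)$, the action \eqref{action} is invariant under diffeomorphisms and, up to a boundary term, under local Carroll boosts. If $F_{nn}>0$ and $g>0$, its equation of motion is a quasilinear wave equation whose metric \eqref{metric} is Lorentzian on every configuration with $n>0$.}
\medskip

The standard local theory of such equations applies \cite{Hor}. Smooth Cauchy data on a hypersurface that is spacelike for $\mathfrak g$ determine a unique smooth solution nearby, and its domain of dependence is set by the cones of $\mathfrak g$. The level sets of $\phi$ are always spacelike, since $\mathfrak g^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi=-g_0n^2$.

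The tensor \eqref{metric} has the form of the effective metric found in \cite{Cia}. There the frame and $g_0$ are external data. Here both are determined by the propagating field.

\section{Simplest Setup}

We now take flat space in the frame $E=\dd t$, so that $n=\dot\phi$, $p_i=\pa_i\phi$, and
\begin{equation}\label{flat}
L=F(\phi,n)-\frac{g(\phi)}2\,\frac{p^2}{n}.
\end{equation}
The canonical energy density $\rho=n\,\pa L/\pa n-L$ and flux $J^i=n\,\pa L/\pa p_i$ are
\begin{equation}\label{energy}
\rho=nF_n-F+g\,\frac{p^2}{n},\qquad J^i=-\pa_iG,\qquad \pa_t\rho+\pa_iJ^i=-n\Delta .
\end{equation}
If $g>0$ and $nF_n-F>0$, the energy density is positive on all configurations. For the model \eqref{model} it equals $\frac12n^2+gp^2/n$.

The flux does not vanish, but it is a gradient. This is enough for a conserved boost current, since on shell
\begin{equation}\label{current}
\pa_t(x^i\rho)+\pa_j\big(x^iJ^j+\delta^{ij}G\big)=0 .
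\end{equation}
The argument of \cite{Bru} takes the boost current to be $x^i$ times the energy current. That holds when the Lagrangian is strictly invariant, but it omits the last term in \eqref{current}. The no-go theorem therefore does not extend to Lagrangians invariant up to a total derivative. The general fact that a coupling to the connection reconciles energy flux with local boost invariance was stressed in \cite{FPPV}, and \eqref{action} is an explicit realization.

The model \eqref{model} has the solution $\phi=\mu t$ for each constant $\mu>0$. Setting $\phi=\mu t+\pi$ and dropping a constant and a total derivative, we get
\begin{equation}
L=\frac12\dot\pi^2-\frac{g}{2\mu}\,\pa_i\pi\,\pa_i\pi+O(\pi^3).
\end{equation}
This is \eqref{C} with $g_0=\mu/g$ and $g_2=g/2\mu$. The boosted solution $\mu(t-b\cdot x)$ gives the same action in the frame $\dd t-b\cdot\dd x$. The frame dependence of \eqref{C} is thus a spontaneous breaking of boosts, of the kind proposed for Carrollian fluids in \cite{AH}. The use of a background linear in time is due to EGHS, but here one field provides both the background and the wave.

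To go beyond small fluctuations we use the classical hodograph transformation. Since $n>0$, we can take $\tau=\phi$ as a coordinate and $t=T(\tau,x)$ as the unknown. Then
\begin{equation}
N\equiv\pa_\tau T=\frac1n,\qquad q_i\equiv\pa_iT=-\frac{p_i}n,\qquad \dd t\,\dd^dx=N\,\dd\tau\,\dd^dx,
\end{equation}
and the action becomes
\begin{equation}\label{hodo}
S=\int\dd\tau\,\dd^dx\,\Big(f(\tau,N)-\frac{g(\tau)}2\,q^2\Big),\qquad f(\tau,N)=NF(\tau,1/N).
\end{equation}
One checks that $-f_N=nF_n-F$ and $f_{NN}=n^3F_{nn}$. A Carroll boost now reads $T\to T+b\cdot x$, which is a spatial Galileon shift \cite{NRT}. For the rest of this Section we take $F$ and $g$ independent of $\phi$. The equation of motion is then
\begin{equation}\label{wave}
f''(N)\,\pa_\tau^2T=g\,\nabla^2T .
\end{equation}

This equation controls finite perturbations of $\phi=\mu t$. Let $W(n)=F(\mu)-F(n)-(\mu-n)F'(n)$, which is positive for $n\neq\mu$ when $F''>0$. Since $W'=(n-\mu)F''$, equation \eqref{wave} gives $\pa_\tau W=g(\mu N-1)\nabla^2T$, and so
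\begin{equation}
\pa_\tau\Big(W+\frac{\mu g}2\,q^2\Big)=g\,\pa_i\big[(\mu N-1)\,q_i\big].
\end{equation}
For localized perturbations, the integral of $W+\frac12\mu gq^2$ over a level set of $\phi$ is conserved as long as the solution is smooth. It is non-negative, and vanishes only if $n=\mu$ and $p_i=0$.

One member of the family can be solved exactly. Choose a smooth function $w(N)>0$ that equals $1$ for $0<N\le2$ and is integrable at infinity. With $c>0$ a constant, set
\begin{equation}\label{solv}
f'(N)=-\int_N^\infty w(N')\,\dd N',\qquad g=c^2 .
\end{equation}
Then $f''>0$ and $-f'>0$, so this theory is hyperbolic and has $\rho>0$ on all configurations. For $N\le2$, equation \eqref{wave} is the linear wave equation. If $T=\tau+\psi$ and $\sup|\pa_\tau\psi|<1$, then $N$ stays in a compact subinterval of $(0,2)$. For each $x$ the map $\tau\mapsto T$ is then a diffeomorphism of the real line, whose inverse is smooth in $(t,x)$. This proves our second result.

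\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\psi$ be any smooth solution of $\pa_\tau^2\psi=c^2\nabla^2\psi$ on $\mathbb R^{1+d}$ with $\sup|\pa_\tau\psi|<1$. Then}
\begin{equation}\label{sol}
t=\phi+\psi(\phi,x)
\end{equation}
\emph{defines a global smooth solution $\phi(t,x)$ of the Carroll-invariant theory \eqref{solv}, with positive energy density everywhere.}
\medskip

By Fourier transformation, the bound on $\pa_\tau\psi$ holds for all rapidly decreasing data $\psi_0=\psi|_{\tau=0}$ and $\psi_1=\pa_\tau\psi|_{\tau=0}$ with $\int\dd^dk\,(c|k||\hat\psi_0|+|\hat\psi_1|)<(2\pi)^d$. Small data on the level set $\phi=0$ thus have global solutions in every dimension.

As an example, take $d=1$ and $\psi=\zeta(y)$ with $y=x-c\tau$. Let $\zeta'$ have compact support and satisfy $0\le c\zeta'<1$. Then $N=1-c\zeta'$ and $q=\zeta'$, while \eqref{sol} gives $x-ct=y-c\zeta(y)$. Hence $y$ is a function of $x-ct$ alone. Calling $\rho_0$ the energy density of $\phi=t$, we find from \eqref{energy}
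\begin{equation}
\rho-\rho_0=1-N+\frac{c^2q^2}{N}=\frac{c\zeta'}{1-c\zeta'},\qquad J=c\,(\rho-\rho_0).
\end{equation}
At fixed $t$ we have $\dd x=(1-c\zeta')\dd y$, so the excess energy is $c\int\zeta'\dd y$. It can take any positive value. This is a single lump of finite size and arbitrary energy that moves rigidly with speed $c$. Its motion is consistent with \eqref{current}, because $G=c^2\phi$ takes different values on its two sides. When instead $\phi-t$ has compact spatial support, \eqref{current} fixes the dipole moment of the excess energy, and waves carry energy outward while leaving that moment unchanged.

\section{Uniqueness}

We now show that there are no other possibilities. Consider a local action for one real scalar on flat Carroll spacetime, with finitely many derivatives. We assume that its Lagrangian is smooth for $(\phi,\dot\phi)$ in an open rectangle $U\subset\mathbb R\times(0,\infty)$, possibly unbounded, and for all values of the other derivatives. We call the theory Carroll invariant if the Lagrangian changes by a total derivative under translations, rotations, and boosts. For $d=1$ we include the reflection $x\to-x$. Then $\Delta=\delta S/\delta\phi$ transforms as a scalar, and Noether's theorem provides local functions $\rho$ and $J^i$ such that, identically,
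\begin{equation}\label{noether}
\pa_t\rho+\pa_iJ^i=-\dot\phi\,\Delta .
\end{equation}

As in Ostrogradsky's theorem \cite{Woo}, we regard the energy as a functional of the data $\phi_j(x)=\pa_t^j\phi(0,x)$, $j\ge0$, which are arbitrary smooth functions with $(\phi_0,\phi_1)\in U$. When the data are changed inside a ball, the change of $\int\rho\,\dd^dx$ is finite. We say that the energy is \emph{locally bounded from below} if, for all data and every ball, there is an $\epsilon>0$ with the following property. The change of energy is bounded from below over all perturbations supported in the ball with $|\delta\phi_0|\le\epsilon$ and $|\delta\phi_1|\le\epsilon$. This is a weak requirement. It holds in particular if some choice of $\rho$ is bounded from below.

\medskip\noindent
\textbf{Theorem 3.} \emph{For any $d\ge1$ and any finite derivative order, a Carroll-invariant theory of one real scalar has energy locally bounded from below if and only if its Euler--Lagrange expression is that of \eqref{flat}, for some $F(\phi,n)$ and some $g(\phi)\ge0$.}
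\medskip

The proof uses a general property of Euler--Lagrange expressions. Restrictions of this type are known from the inverse problem of the calculus of variations \cite{AD}. We derive the form we need in Appendix \ref{AppB}.

\medskip\noindent
\textbf{Lemma.} \emph{Let $\Delta$ be an Euler--Lagrange expression of order $k$, and let $(y,z)$ be linear coordinates on spacetime, with $y\in\mathbb R$ and $z\in\mathbb R^d$. The second derivative of $\Delta$ with respect to $\pa_y^j\pa_z^\alpha\phi$ and $\pa_y^l\pa_z^\beta\phi$ vanishes whenever $j+l>3k/2$.}
\medskip

Let $k$ be the order of $\Delta$. In the first four steps we assume $k\ge2$ and that the energy is locally bounded from below.

\emph{Step 1: the highest derivatives include a pure time derivative.} For a covector $\xi$, define
\begin{equation}
\pa_\xi=\sum_{|I|=k}\xi^I\frac{\pa}{\pa(\pa^I\phi)},\qquad A=\frac{\pa\Delta}{\pa\phi_k},
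\end{equation}
where $I$ is a spacetime multi-index. The principal symbol $\pa_\xi\Delta$ is a homogeneous polynomial in $\xi$, and $A$ is its value at $\xi=\dd t$. Since $\Delta$ is a scalar, the symbol at $\xi=\dd t-b\cdot\dd x$ equals $A$ evaluated on a boosted configuration. These values, for all $b$, determine the polynomial. Therefore $A$ does not vanish identically. Moreover, boosts do not mix derivatives of different orders. So if $A$ is independent of the derivatives of order $k$, the whole symbol is too.

\emph{Step 2: the variation of the energy.} Let $\Eu_j=\sum_\alpha(-\pa_x)^\alpha\,\pa/\pa(\pa_x^\alpha\phi_j)$ be the variational derivative with respect to $\phi_j$ on a slice. It annihilates spatial divergences and satisfies $\Eu_{j+1}\pa_t=\pa_t\Eu_{j+1}+\Eu_j$. Applying $\Eu_{j+1}$ to \eqref{noether} gives
\begin{equation}\label{rec}
\Eu_j\rho=-\pa_t\Eu_{j+1}\rho-\Eu_{j+1}(\phi_1\Delta).
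\end{equation}
We have $\Eu_j\rho=0$ for large $j$, and $\Delta$ contains no spatial derivatives of $\phi_k$. Descending in $j$, we find
\begin{equation}\label{var}
\Eu_j\rho=0\quad(j\ge k),\qquad \Eu_{k-1}\rho=-\phi_1A .
\end{equation}
For any $k$, the recursion \eqref{rec} determines all $\Eu_j\rho$ from $\Delta$. Energy differences therefore do not depend on the choice of $\rho$.

\emph{Step 3: the order is at most two.} Suppose $k\ge3$. Then $k+(k-1)>3k/2$, so the Lemma with $y=t$ shows that $A$ is independent of $\phi_{k-1}$ and its spatial derivatives. By Step 1 there are data for which $A$ has a definite sign on some ball. Let $\eta\ge0$ be a nonzero test function supported there. By \eqref{var}, the perturbation $\delta\phi_{k-1}=M\eta$ changes the energy by exactly $-M\int\phi_1A\,\eta\,\dd^dx$. This is unbounded from below as $M$ ranges over $\mathbb R$, while $\phi_0$ and $\phi_1$ are unchanged. We conclude that $k=2$.

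\emph{Step 4: the equation is linear in second derivatives.} The Lemma with $y=\xi_\mu x^\mu$ and $j=l=2$ gives
\begin{equation}\label{affine}
\pa_\xi^2\Delta=0\qquad\text{for all }\xi .
\end{equation}
Thus $\Delta$, and with it $A$, is affine along each line $\pa_\mu\pa_\nu\phi+s\,\xi_\mu\xi_\nu$, $s\in\mathbb R$. The coefficients of $\xi_t^4$ and $\xi_t^3\xi_i$ in \eqref{affine} show that $A$ is independent of $\ddot\phi$ and $\pa_i\dot\phi$. Hence $A=A(\phi,n,p_i,\pa_i\pa_j\phi)$.

Suppose that $A$ depends on $\pa_i\pa_j\phi$. The matrices $\xi_i\xi_j$ span the symmetric matrices, so $A_1=\pa_\xi A$ is not identically zero for some purely spatial $\xi$. Choose data and a closed ball on which $A_1$ does not vanish. Take $\epsilon$ as in the definition of boundedness, and decrease it so that $(\phi_0,n)$ stays in $U$ and $A_1$ stays nonzero on the ball for $|n-\phi_1|\le\epsilon$. Let $\eta$ be a nonzero test function in the ball with $0\le\eta\le1$. We perform in succession the two perturbations
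\begin{equation}
\delta\phi_0=-\frac{M}{\omega^2}\,\eta_\omega,\qquad\delta\phi_1=\epsilon\,\eta_\omega,\qquad\text{where}\quad\eta_\omega=\eta(x)\cos(\omega\,\xi\cdot x),
\end{equation}
and send $\omega\to\infty$ at fixed $M$. For large $\omega$ they are allowed perturbations.

The first one costs no energy in the limit. To see this, consider $\bar\phi=\phi_0+t\phi_1$ on a thin slab $-t_0\le t\le0$ over the ball. Let $\tilde\phi=\bar\phi+\chi(t)\,\delta\phi_0$, where $\chi$ vanishes near $-t_0$ and equals $1$ near $0$. By \eqref{noether}, the change of energy at $t=0$ is
\begin{equation}\label{work}
-\int\dd t\,\dd^dx\,\big(\pa_t\tilde\phi\,\Delta[\tilde\phi]-\pa_t\bar\phi\,\Delta[\bar\phi]\big).
\end{equation}
The two fields and their first derivatives differ by $O(1/\omega)$. Their second derivatives differ by $M\chi\eta_\omega\xi_\mu\xi_\nu+O(1/\omega)$. By \eqref{affine}, the bracket in \eqref{work} equals $M\chi\eta_\omega\,\pa_t\bar\phi\,(\pa_\xi\Delta)[\bar\phi]+O(1/\omega)$. Its integral tends to zero by the Riemann--Lebesgue lemma.

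For the second perturbation we integrate \eqref{var} along $n_s=\phi_1+s\epsilon\eta_\omega$, $0\le s\le1$. The first perturbation has replaced $A$ by $A+M\eta_\omega A_1+O(1/\omega)$. The change of energy is therefore
\begin{equation}\label{second}
-\epsilon\int_0^1\dd s\int\dd^dx\;\eta_\omega\,n_sA\;-\;\epsilon M\int_0^1\dd s\int\dd^dx\;\eta_\omega^2\,n_sA_1+O(1/\omega),
\end{equation}
with $A$ and $A_1$ evaluated on $n_s$ and the original $\phi_0$. The first term is bounded independently of $M$ and $\omega$. In the second, $n_sA_1$ has a fixed sign and is bounded away from zero, and $\int\eta_\omega^2\to\frac12\int\eta^2>0$. Choosing first $M$ and then $\omega$, we make \eqref{second} arbitrarily negative, which is a contradiction. So $A$ contains no second derivatives. By Step 1, $\Delta$ is then linear in second derivatives, with coefficients of first order. The same is trivially true if $k\le1$.

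\emph{Step 5: solving the symmetry conditions.} We pass to the hodograph variables. From $\delta\phi=-n\,\delta T$ and $\dd t=N\dd\tau$ we get $\delta S/\delta T=-\Delta$. This expression is linear in the second derivatives of $T$, because the change of variables is a point transformation. Translation invariance removes any dependence on $T$ and $x$. Boosts shift $q_i$ and leave all other derivatives of $T$ fixed, so they remove any dependence on $q_i$. Rotations, or the reflection if $d=1$, then leave
\begin{equation}\label{ansatz}
\frac{\delta S}{\delta T}=a(\tau,N)\,\pa_\tau^2T+g(\tau,N)\,\nabla^2T+e(\tau,N).
\end{equation}
The linearization of a variational derivative is formally self-adjoint. For an operator $a^{\mu\nu}\pa_\mu\pa_\nu+b^\mu\pa_\mu$ this means $b^\mu=\pa_\nu a^{\mu\nu}$, with total derivatives on the right. For \eqref{ansatz} the spatial and temporal components of this condition are
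\begin{equation}
0=g_N\,\pa_iN,\qquad a_N\,\pa_\tau^2T+e_N=a_\tau+a_N\,\pa_\tau^2T .
\end{equation}
Hence $g=g(\tau)$, and the one-form $a\,\dd N+e\,\dd\tau$ is closed. Its domain is a rectangle, so it equals $-\dd(f_N)$ for some function $f(\tau,N)$. Then \eqref{ansatz} is the variational derivative of \eqref{hodo}, and $\Delta$ is that of \eqref{flat}.

\emph{Step 6: the sign of $g$.} By Step 2 we may use the density \eqref{energy}. If $g\ge0$, then $\rho\ge nF_n-F$, which is bounded on compact subsets of $U$. The energy is then locally bounded from below. If $g(\phi_*)<0$ for some $\phi_*$, take constant data with $\phi_0=\phi_*$ and perturb them by $\delta\phi_0=\epsilon\eta_\omega$. For any small $\epsilon$, the energy tends to $-\infty$ like $-\omega^2$. This completes the proof. \hfill$\square$

\medskip
Theorem 3 shows that the two unusual features of \eqref{action} cannot be removed. In both statements below the energy is assumed to be locally bounded from below. Note that $g=0$ leaves an ultralocal theory, namely an independent ordinary differential equation at each point of space.

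First, \emph{propagation requires a singularity at $\dot\phi=0$}. At $p_i=0$ the coefficient of $\nabla^2\phi$ in $\Delta$ is $g/\dot\phi$, so a Lagrangian that is smooth across $\dot\phi=0$ must have $g=0$. Consequently, every polynomial Carroll-invariant theory of one scalar whose equation contains spatial derivatives has energy unbounded from below. This includes the interacting Carroll Galileons, although their quadratic energy around particular backgrounds can be positive \cite{Zor}.

Second, \emph{propagation requires more geometry than $v^\mu$ and $h_{\mu\nu}$}. Under $T\to T+\alpha(x)$ the expression \eqref{ansatz} changes by $g\nabla^2\alpha$, so invariance under a single non-harmonic supertranslation forces $g=0$. Now a supertranslation preserves $v$ and $h$ and changes $E$ by a local boost. Any covariant, locally boost-invariant action built from $\phi$, $v$, $h$, and $E$ alone is therefore ultralocal in flat space. The same conclusion holds for conformal Carrollian theories, whose symmetries include $\alpha=x^ix^i$. This extends the supertranslation version of the no-go theorem of \cite{Bru} to all derivative orders. The hypothesis on the energy is needed for this extension. For instance, the action $\frac12\int\dd\tau\,\dd^dx\,[(\pa_\tau N)^2-(\pa_iN)^2]$ is invariant under all supertranslations, and it has solutions in which $N$ is a travelling wave.

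\section{Outlook}

The single-field propagation proposed in \cite{Cia} is compatible with exact Carroll symmetry and positive energy. The magnetic term must be divided by $\dot\phi$, and Theorem 3 shows that the only remaining freedom lies in the functions $F$ and $g$.

Our analysis is classical and has some limits. The condition $\dot\phi>0$ is preserved locally in time, and globally for the solutions of Theorem 2, but we do not claim that it persists for all data or for all $F$. A slice of constant $t$ is spacelike for $\mathfrak g$ only where $p^2<g_0n^2$. Some restriction of this kind is inevitable, because boosts tilt these slices without bound. Finally, Theorem 3 concerns the energy on the full space of data. It does not exclude higher-derivative terms used below a cutoff, or theories whose energy is bounded only on a restricted set of configurations.

Several questions follow. The linear form of \eqref{wave} in the model \eqref{solv} suggests quantizing on the level sets of $\phi$. The coupling $G\theta$ sources the Carrollian connection, so its backreaction in Carroll gravity is worth studying. For flat holography, our results imply that a local conformal Carrollian theory with propagation and bounded energy needs more than one real scalar. Extending the classification to several fields and to higher spin would show whether such a theory exists.

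\appendix

\section{Carrollian Connections}\label{AppA}

We check that \eqref{thetaD} transforms as in \eqref{theta}. Let $D$ be torsion-free, with $D_\mu v^\nu=0$ and $D_\mu h_{\nu\rho}=0$. It preserves $\ve_\cM$, which is determined by $v$ and $h$ up to orientation, and so $D_\mu X^\mu=\dv X$. Differentiating the relations that define $E_\mu$ and $h^{\mu\nu}$ gives
\begin{equation}\label{Dh}
v^\nu D_\mu E_\nu=0,\qquad D_\rho h^{\mu\nu}=-(v^\mu h^{\nu\sigma}+v^\nu h^{\mu\sigma})D_\rho E_\sigma .
\end{equation}
The first identity also holds for $E'$, so the terms of $h'^{\mu\nu}$ proportional to $v^\nu$ drop out of $\theta'$. Hence
\begin{align}
\theta'&=(h^{\mu\nu}+v^\mu\lambda^\nu)D_\mu(E_\nu-\lambda_\nu)\nonumber\\
&=\theta-\big(h^{\mu\nu}D_\mu\lambda_\nu-v^\mu\lambda^\nu D_\mu E_\nu\big)-v^\mu\lambda^\nu D_\mu\lambda_\nu .
\end{align}
By the second identity in \eqref{Dh}, the bracket equals $D_\mu\lambda^\mu$, and $v^\mu\lambda^\nu D_\mu\lambda_\nu=D_\mu(\frac12\lambda^2v^\mu)$. Thus $\theta'=\theta-\dv X_\lambda$.

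\section{Proof of the Lemma}\label{AppB}

Fix a configuration $\phi$ on an open set. The third variation of the action is totally symmetric in three test functions $\eta_1,\eta_2,\eta_3$, which we may take to be complex. It can be written as
\begin{equation}\label{S3}
S_3=\sum_{j,l=0}^k\int\dd y\,\dd^dz\;\eta_1\,C_{jl}(\pa_y^j\eta_2,\pa_y^l\eta_3).
\end{equation}
Here $C_{jl}$ is a bidifferential operator in $z$, whose coefficients are the second derivatives of $\Delta$ that appear in the Lemma. Let $m$ be the largest value of $j+l$ for which $C_{jl}\neq0$. If there is none, or if $m\le k$, there is nothing to prove.

Otherwise, replace each $\eta_r$ by $e^{i\omega_ry}\eta_r$, with $\omega_1+\omega_2+\omega_3=0$. The exponentials cancel, and $S_3$ becomes a polynomial on this plane of frequencies. Its homogeneous part of degree $m$ is
\begin{equation}
Q=i^m\sum_{j+l=m}\omega_2^j\,\omega_3^l\int\dd y\,\dd^dz\;\eta_1\,C_{jl}(\eta_2,\eta_3),
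\end{equation}
and we can choose the test functions so that $Q\neq0$. Since $j,l\le k$, every term has $j,l\ge m-k$. Thus $Q$ is divisible by $\omega_2^{m-k}$ and by $\omega_3^{m-k}$. By symmetry, the same polynomial can be computed from \eqref{S3} with $\eta_2$ in the undifferentiated slot, which shows that $Q$ is also divisible by $\omega_1^{m-k}$. No two of the linear forms $\omega_1,\omega_2,\omega_3$ are proportional on the plane. Therefore $3(m-k)\le m$, that is, $m\le3k/2$. As $\phi$ was arbitrary, the Lemma follows. \hfill$\square$

\end{document}
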